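\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Commensurated subgroups of branch groups]{A counting proof of Wesolek's theorem on commensurated subgroups of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\normal}{\trianglelefteq}

\begin{document}

\begin{abstract}
Wesolek proved that a finitely generated branch group is just infinite exactly when it has no infinite commensurated subgroup of infinite index. We give a short, self-contained proof that uses no topological groups. It consists of counting the orbits of vertex stabilizers on the neighbors of a vertex in a coset graph.
\end{abstract}
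\maketitle

\section{Introduction}
A subgroup $H$ of a group $G$ is \textbf{commensurated} if, for each $g\in G$, the intersection $H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$. An infinite group is \textbf{just infinite} if its non-trivial normal subgroups all have finite index. Having few normal subgroups does not in general prevent a group from having interesting commensurated subgroups: $\mathrm{SL}_3(\mathbb{Z}[1/p])$ is just infinite, yet it commensurates $\mathrm{SL}_3(\mathbb{Z})$. P.~Wesolek showed that this cannot happen among finitely generated branch groups.

\begin{thm}[Wesolek, \cite{W17}]\label{thm:main}
For a finitely generated branch group $G$, the following are equivalent:
\begin{enumerate}[(1)]
\item $G$ is just infinite.
\item Each commensurated subgroup of $G$ is finite or has finite index.
\end{enumerate}
\end{thm}

The proof in \cite{W17} passes to a locally compact completion of $G$. It then applies two structure theorems of P.-E.~Caprace and N.~Monod \cite{CM11}, together with the theory of chief blocks of C.~Reid and Wesolek \cite{RW22}. Caprace and A.~Le~Boudec \cite{CLB23} later proved the more general statement that, in any finitely generated branch group, a commensurated subgroup is commensurate with a normal one. Their proof also rests on the structure theory of locally compact groups, and it uses uniformly recurrent subgroups as well. Caprace, P.~Kropholler, Reid, and Wesolek \cite[Corollary 35]{CKRW20} recovered special cases of Theorem~\ref{thm:main}, including the Grigorchuk group, from an elementary theorem on profinite closures and an additional hypothesis on $G$.

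Here we prove Theorem~\ref{thm:main} in full, directly from the definitions. An infinite commensurated subgroup $H$ gives a locally finite graph on $G/H$, and to each subgroup of $G$ we attach the number of orbits of its vertex stabilizers on neighbors. This number is bounded and monotone, so it must repeat along any long chain of subgroups, and a repetition produces a normal subgroup (Lemma~\ref{lem:count}). We apply this to two chains: the rigid level stabilizers, and the partial products of the direct factors of one of them. The outcome is that $H$ meets some rigid stabilizer in a non-trivial subnormal subgroup, and a commutator calculation finishes the proof.

Several ingredients have precedents. The number we count is the degree of a quotient of a Cayley--Abels graph, used as in \cite[Proposition 2.5]{CM11} and \cite[Lemma 3.1]{RW18}, and Lemma~\ref{lem:count} is a form for abstract groups of an observation in \cite[Section 2.4]{RW18}. In the proof of Theorem~\ref{thm:forward}, Step~1 adapts an argument from \cite[Section 4]{CKRW20}, and the conclusion of Step~2 also follows from the main theorem of that paper. The pigeonhole argument along partial products is taken from \cite{W17}, where it is applied to chief blocks. What is new is that it can be applied to the orbit count itself, which makes completions, simple quotients, and chief factors unnecessary. None of the cited results is assumed below.

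\section{Preliminaries}
We write $[a,b]:=aba^{-1}b^{-1}$. The derived subgroup of $A$ is $A'$, and $A'':=(A')'$.

\subsection{Branch groups}
Let $T$ be a locally finite rooted tree in which vertices at the same distance from the root have the same number of children, this number being at least two. The \textbf{level} $V_n$ is the set of vertices at distance $n$ from the root, so $|V_n|\geq 2^n$. We write $T^v$ for the subtree formed by $v$ and its descendants.

Fix $G\leq \Aut(T)$. The \textbf{rigid stabilizer} $R_v$ of a vertex $v$ consists of the elements of $G$ that fix every vertex outside $T^v$. We have $gR_vg^{-1}=R_{gv}$ for $g\in G$, and $R_w\leq R_v$ for $w\in T^v$. The rigid stabilizers of the vertices in $V_n$ generate their direct product
\[
M_n:=\prod_{v\in V_n}R_v,
\]
the \textbf{rigid level stabilizer}. The $M_n$ form a descending chain of normal subgroups of $G$.

\begin{defn}[See \cite{G00}]
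The group $G\leq\Aut(T)$ is a \textbf{branch group} if it is transitive on every level and every $M_n$ has finite index in $G$.
\end{defn}

Level transitivity makes a branch group infinite. Each $M_n$ is then infinite, and since its factors are conjugate, so is each $R_v$.

The next lemma is standard. Part (2) is the usual double commutator argument; compare the proof of \cite[Theorem 4]{G00}.

\begin{lem}\label{lem:branch}
Let $G\leq \Aut(T)$ be a branch group.
\begin{enumerate}[(1)]
\item Every finite index subgroup of $G$ has trivial centralizer in $G$.
\item Suppose that $B\leq G$ contains an element moving the vertex $w$. If $A\leq R_w$ normalizes $B$, then $A'\leq B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b\in G$ move a vertex $w$. The groups $R_w$ and $bR_wb^{-1}=R_{bw}$ then commute and intersect trivially.

(1) A finite index subgroup contains some non-trivial $a\in R_w$, since $R_w$ is infinite. As $bab^{-1}\in R_{bw}$, we have $bab^{-1}\neq a$. Every non-trivial $b\in G$ moves some vertex, so the claim follows.

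(2) Choose $b$ in $B$, and let $a_1,a_2\in A$. The element $[a_1,b]$ lies in $B$. It is the product of $a_1$ and $ba_1^{-1}b^{-1}\in R_{bw}$, and the latter commutes with $a_1$ and $a_2$. Hence $[a_1,a_2]=[[a_1,b],a_2]\in B$.
\end{proof}

\subsection{Coset graphs}\label{sec:graph}
Let $G$ be any group with a finite symmetric generating set $S$, and let $H$ be a commensurated subgroup. The \textbf{coset graph} $X$ has vertex set $G/H$, with $gH$ adjacent to $gsH$ for all $g\in G$ and $s\in S$; loops are allowed. It is connected, and $G$ acts on it vertex-transitively. The neighbors of the vertex $H$ are the cosets $hsH$ with $h\in H$ and $s\in S$, and there are at most $\sum_{s\in S}|H:H\cap sHs^{-1}|$ of these. All vertices thus have the same finite number $d$ of neighbors.

For $L\leq G$ and $x\in X$, let $L_x$ be the stabilizer of $x$ in $L$, and set
\[
\nu(L,x):=\text{the number of orbits of $L_x$ on the neighbors of $x$}.
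\]
This is an integer between $0$ and $d$, with two evident properties.
\begin{enumerate}[(a)]
\item If $L\leq N$, then $\nu(L,x)\geq \nu(N,x)$, and equality forces $L_x$ and $N_x$ to have the same orbits on the neighbors of $x$.
\item If $g\in G$ normalizes $L$, then $\nu(L,gx)=\nu(L,x)$.
\end{enumerate}

\begin{lem}\label{lem:count}
Let $M\leq G$, and let $L\leq N$ be normal subgroups of $M$. If $\nu(L,x)=\nu(N,x)$ for all $x\in X$, then $L(H\cap N)\normal M$.
\end{lem}
\begin{proof}
Let $x$ and $y$ be adjacent, and let $g\in N_x$. By (a), there is $l\in L_x$ with $ly=gy$, so $g\in LN_y$. Thus $LN_x\leq LN_y$. By symmetry and connectedness, the group $LN_x$ is the same for all $x$. It is therefore normal in $M$, because $m(LN_x)m^{-1}=LN_{mx}$ for $m\in M$. At the vertex $x=H$, it equals $L(H\cap N)$.
\end{proof}

\section{Commensurated subgroups}
We begin with the easy implication, which holds without finite generation.

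\begin{prop}\label{prop:reverse}
A branch group with no infinite commensurated subgroup of infinite index is just infinite.
\end{prop}
\begin{proof}
A finite normal subgroup centralizes a subgroup of finite index, so it is trivial by Lemma~\ref{lem:branch}(1). A non-trivial normal subgroup is thus infinite. Being commensurated, it has finite index.
\end{proof}

\begin{thm}\label{thm:forward}
Let $G\leq \Aut(T)$ be a finitely generated just infinite branch group. Every infinite commensurated subgroup $H$ of $G$ has finite index.
\end{thm}
\begin{proof}
Take $X$, $d$, and $\nu$ as in Section~\ref{sec:graph}.

\medskip
\noindent\emph{Step 1. We have $H\cap R_v\neq\{1\}$ for every vertex $v$ of $T$.}

Let $C$ be the set of elements of $G$ that centralize some finite index subgroup of $H$. This is a subgroup, and it is normal in $G$ because $H$ is commensurated. Suppose that $H\cap R_v=\{1\}$, where $v\in V_n$. Given $r\in R_v$, the group $J:=H\cap r^{-1}Hr\cap M_n$ has finite index in $H$, and $[r,h]\in H\cap R_v=\{1\}$ for all $h\in J$. Hence $R_v\leq C$, and normality gives $M_n\leq C$. The group $M_n$ is finitely generated, as it has finite index in $G$, so a single finite index subgroup of $H$ centralizes all of $M_n$. Since $H$ is infinite, this contradicts Lemma~\ref{lem:branch}(1).

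\medskip
\noindent\emph{Step 2. There is an integer $c$ such that $M_n$ has at most $c$ orbits on $X$ for all large $n$.}

By (b), the number $\nu(M_n,x)$ does not depend on $x$. By (a), it is non-decreasing in $n$. As it is at most $d$, it is constant for $n$ at least some $n_0$. Let $K$ be the normal closure of $H\cap M_{n_0}$ in $G$. Since $H$ is infinite, $K$ is non-trivial, so $c:=|G:K|$ is finite. For $n\geq n_0$, Lemma~\ref{lem:count} shows that $M_n(H\cap M_{n_0})$ is normal in $G$, and so it contains $K$. The number of orbits of $M_n$ on $X$ is therefore $|G:M_nH|\leq c$.

\medskip
\noindent\emph{Step 3. There are a vertex $v$ and a subgroup $P$ with $H\cap R_v\normal P\normal R_v$.}

Fix $n\geq n_0$ with $k:=|V_n|>cd$, and let $Y\subseteq X$ contain one vertex from each $M_n$-orbit, so that $|Y|\leq c$. Write $V_n=\{v_1,\dots,v_k\}$, and consider the normal subgroups
\[
L_0:=\{1\},\qquad L_i:=R_{v_1}\times\dots\times R_{v_i}\quad (1\leq i\leq k)
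\]
of $M_n$. The $k+1$ integers $\sum_{y\in Y}\nu(L_i,y)$ lie between $0$ and $cd$, and by (a) each summand is non-increasing in $i$. There is thus an $i\geq 1$ with $\nu(L_{i-1},y)=\nu(L_i,y)$ for all $y\in Y$. By (b), the same equality holds at every vertex of $X$, so Lemma~\ref{lem:count} gives
\[
L_{i-1}(H\cap L_i)\normal M_n.
\]
Put $v:=v_i$, and let $\pi:M_n\to R_v$ be the projection. As $\pi$ is onto and kills $L_{i-1}$, the group $P:=\pi(H\cap L_i)$ is normal in $R_v$. Moreover, $H\cap R_v$ is a normal subgroup of $H\cap L_i$ on which $\pi$ is the identity. Applying $\pi$ gives $H\cap R_v\normal P$.

\medskip
\noindent\emph{Step 4. The subgroup $H$ has finite index.}

By Step~1, some element of $H\cap R_v$ moves a vertex $w$. Necessarily $w\in T^v$, so $R_w\leq R_v$. We use Lemma~\ref{lem:branch}(2) twice. Since $R_w$ normalizes $P$, we have $R_w'\leq P$. Hence $R_w'$ normalizes $H\cap R_v$, and we obtain $R_w''\leq H$.

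Say that $w\in V_m$. Each $u\in V_m$ equals $gw$ for some $g\in G$, so $R_u''\leq gHg^{-1}$. As $H$ is commensurated, it contains a finite index subgroup of $R_u''$. It therefore contains a finite index subgroup of $M_m''=\prod_{u\in V_m}R_u''$.

Finally, a finite index normal subgroup of $G$ is non-abelian by Lemma~\ref{lem:branch}(1). Its derived subgroup is then a non-trivial normal subgroup of $G$, and so has finite index. Thus $M_m'$, and in turn $M_m''$, has finite index in $G$. The same now follows for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forward} is the implication (1)$\Rightarrow$(2), and Proposition~\ref{prop:reverse} is (2)$\Rightarrow$(1).
\end{proof}

\begin{rmk}
In Theorem~\ref{thm:forward}, the just infinite hypothesis serves only to show that $K$ and $M_m''$ have finite index. Finite generation is used to construct $X$ and in Step~1. An example in \cite[Section 3]{W17} shows that it cannot be omitted.
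\end{rmk}

\begin{thebibliography}{9}

\bibitem{CKRW20}
P.-E. Caprace, P. H. Kropholler, C. D. Reid, and P. Wesolek, \emph{On the residual and profinite closures of commensurated subgroups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020); arXiv:1706.06853.

\bibitem{CLB23}
P.-E. Caprace and A. Le Boudec, \emph{Commensurated subgroups and micro-supported actions}, with an appendix by D. Francoeur, J. Eur. Math. Soc. \textbf{25} (2023), 2251--2294; arXiv:2002.02910.

\bibitem{CM11}
P.-E. Caprace and N. Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128; arXiv:0811.4101.

\bibitem{G00}
R. I. Grigorchuk, \emph{Just infinite branch groups}, New horizons in pro-$p$ groups, Progr. Math., vol. 184, Birkh\"auser, Boston, 2000, pp. 121--179.

\bibitem{RW18}
C. D. Reid and P. R. Wesolek, \emph{The essentially chief series of a compactly generated locally compact group}, Math. Ann. \textbf{370} (2018), 841--861; arXiv:1509.06593.

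\bibitem{RW22}
C. D. Reid and P. R. Wesolek, \emph{Chief factors in Polish groups}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022).

\bibitem{W17}
P. Wesolek, \emph{Commensurated subgroups in finitely generated branch groups}, J. Group Theory \textbf{20} (2017), 385--392; arXiv:1602.00213.

\end{thebibliography}

\end{document}
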